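\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ecl}{\operatorname{cl}_{\mathrm{ess}}}
\newcommand{\ebd}{\partial_{\mathrm{ess}}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Ent}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{On the exact pattern entropy of weak model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the pattern entropy of an arbitrary weak model set as an infimum of integrals over internal space. The simplest of these integrals yields the Huck--Richard bound in terms of the volume of the window boundary. For every compact Euclidean window, we show that this bound is an equality for almost every lattice. Thus the relation between entropy and boundary volume suggested by R.~V.~Moody holds almost surely. For a fixed lattice with injective star map, every value permitted by the bound occurs.
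\end{abstract}

\maketitle

\section{Introduction}

The $k$-free points of a lattice arise from a cut-and-project construction whose window has a boundary of positive measure \cite{bmp00}, and their pattern entropy is proportional to that measure \cite{ph13}. Moody suggested that, in general, entropy might be governed by the window boundary in the way that density is governed by the window, see \cite[Sec.~1]{hr15}. For the density, one has inequalities for all translates of the window and an identity for almost all of them \cite{m02}. Huck and Richard \cite[Sec.~4]{hr15} established the inequality for the entropy. If $\Lambda$ is a weak model set with lattice $\mathcal L$ and window $W$ in an internal space $H$, then
\begin{equation}\label{eq:hr}
h^*(\Lambda)\le \dens(\mathcal L)\,\theta_H(\partial W)\log 2 .
\end{equation}

Later work has tested this bound on specially designed windows. For $H=\mathbb R$, J\"ager, Lenz and Oertel \cite{jlo19} obtained equality by filling the gaps of a Cantor set at random. On the other hand, the entropy may vanish although $\theta_H(\partial W)>0$. This was shown by Baake, J\"ager and Lenz \cite{bjl16} using Toeplitz sequences, and by Fuhrmann, Glasner, J\"ager and Oertel \cite{fgjo21} for Euclidean schemes. Recently, Drewlo \cite[Sec.~1]{d26} realised every entropy in $[0,\log 2)$ by an almost automorphic model set over any given metric compactification of a countably infinite, residually finite amenable group. These results leave open what the entropy of a given weak model set is, and whether a given window with thick boundary should be expected to have positive entropy at all.

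We will answer both questions. For a finite set $F$ of projected lattice points and $h\in H$, let $m_F(h)$ be the number of $F$-patterns of $\Lambda$ which occur at positions whose star images come arbitrarily close to $h$. Then, without any assumption on the relatively compact window,
\begin{equation}\label{eq:intro}
h^*(\Lambda)=\dens(\mathcal L)\,\inf_F\frac1{|F|}\int_H\log m_F\dd\theta_H .
\end{equation}
A singleton $F$ gives \eqref{eq:hr}, and the formula tells us precisely when that bound is attained. We also find that the entropy of a weak model set is a limit which does not depend on the van Hove sequence. Both properties can fail for general Delone sets of finite local complexity, as Hauser has shown \cite{h19,h20}.

Our second result is that Moody's identity is correct for almost every lattice. If $W\subset\mathbb R^m$ is \emph{any} compact or bounded open set, then
\begin{equation}\label{eq:introae}
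h^*(\Lambda)=\dens(\mathcal L)\,\theta_H(\partial W)\log 2
\quad\text{for almost every lattice }\mathcal L\subset\mathbb R^d\times\mathbb R^m .
\end{equation}
For a bounded Borel window, the same holds with the essential boundary in place of $\partial W$. In contrast to \cite{jlo19}, the window is given in advance. If it is the closure of its interior, then one null set of lattices serves for all its translates. The exceptional set cannot be dispensed with: for any fixed lattice with injective star map, we construct windows for which the boundary volume and the entropy take arbitrarily prescribed values subject to \eqref{eq:hr}.

We fix the setting in Section~\ref{sec:wms} and provide the density estimates that we need in Section~\ref{sec:df}. Formula \eqref{eq:intro} is Theorem~\ref{thm:main} in Section~\ref{sec:ent}. It is proved for amenable direct and internal spaces, which need not be abelian. Section~\ref{sec:ae} treats random lattices, with \eqref{eq:introae} appearing as Theorem~\ref{thm:euclid}. Windows of prescribed entropy are constructed in Section~\ref{sec:range}.

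\section{Weak model sets}\label{sec:wms}

We follow the terminology of \cite{hr15}. Groups are written multiplicatively, with unit $e$.

\begin{definition}[Cut-and-project scheme]
Let $G,H$ be $\sigma$-compact, locally compact Hausdorff amenable groups, with $G$ not compact. Let $\mathcal L$ be a discrete cocompact subgroup of $G\times H$ which projects injectively to $G$ and densely to $H$. Then $(G,H,\mathcal L)$ is called a \emph{cut-and-project scheme}.
\end{definition}

\begin{remarks}\label{rem:cps}
(i) Abelian groups are amenable, so all schemes in the main theorem of \cite{hr15} are covered.

(ii) The group $\mathcal L$ is countable and amenable, and $G,H$ are unimodular \cite[Thm.~9.1.6]{de09}. We fix Haar measures $\theta_G,\theta_H$. The lattice has a relatively compact Borel fundamental domain, whose product measure is denoted by $1/\dens(\mathcal L)$. We abbreviate $\rho=\dens(\mathcal L)$.

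(iii) Amenability of $H$ enters through the following property \cite{eg67}. For every compact $K\subset H$ and every $\varepsilon>0$, some compact $B\subset H$ of positive measure satisfies $\theta_H(KB)\le(1+\varepsilon)\theta_H(B)$.
\end{remarks}

Let $L$ be the projection of $\mathcal L$ to $G$. Then $\mathcal L=\{(\ell,\ell^\star)\mid\ell\in L\}$ for a homomorphism $\star:L\to H$, the \emph{star map}. For $V\subset H$ we put
\begin{displaymath}
\oplam(V)=\{\ell\in L\mid \ell^\star\in V\}.
\end{displaymath}

\begin{definition}[Weak model set]
A \emph{window} is a relatively compact set $W\subset H$, and $\oplam(W)$ is the corresponding \emph{weak model set}. The window is \emph{topologically regular} if $W=\cl(\inte W)$. A non-empty topologically regular window with $\theta_H(\partial W)=0$ will be called a \emph{block}.
\end{definition}

Translating a weak model set within $G$ does not change its patterns, so we ignore such translates. Translating its window may well change the entropy. Two standard facts will be used repeatedly.

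\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Let $K\subset O\subset H$, with $K$ compact and non-empty and $O$ open. Then there is an open set $O'\supset K$ with $\theta_H(\partial O')=0$ whose closure is a block contained in $O$.
\item[(ii)] If $\Sigma\subset H$ is a countable dense subgroup and $E\subset H$ is a Borel set of positive measure, then $\Sigma E$ and $E\Sigma$ have null complement.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $f\in C_c(H)$ with support in $O$ and $f=1$ on $K$. The sets $\{f=t\}$, $0<t<1$, are disjoint, so one of them is null. Let $O'=\{f>t\}$ for this $t$. For (ii), the restriction of $\theta_H$ to $\Sigma E$ is a non-zero Radon measure which is left invariant under $\Sigma$, and hence under $H$. Being a Haar measure, it has the same null sets as $\theta_H$. The case of $E\Sigma$ is symmetric.
\end{proof}

\section{The density formula}\label{sec:df}

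For $A,K\subset G$ let $\partial_KA=AK\cap A^cK$. A \emph{van Hove sequence} is a sequence $\mathcal A=(A_n)_{n\in\mathbb N}$ of compact sets of positive measure $v_n=\theta_G(A_n)$ such that
\begin{displaymath}
\theta_G(\partial_KA_n)=o(v_n)\quad\text{for every compact }K\subset G.
\end{displaymath}
For abelian $G$, the van Hove sequences of \cite{hr15} have this property. For non-abelian $G$, we let $K$ act from the right because patterns will be moved from the left. If $e\in K$, then $\partial_KA$ contains $AK\setminus A$ as well as $Ak\mathbin\triangle A$ for all $k\in K$. In particular $\theta_G(K)\le\theta_G(A_nK)=v_n+o(v_n)$. As $G$ has infinite measure, this forces $v_n\to\infty$.

The next lemma is a form of the density formula, compare \cite{m02} and \cite[Sec.~3]{hr15}. We include a proof since our groups may be non-abelian.

\begin{lemma}[Density formula]\label{lem:df}
Let $\mathcal A$ be a van Hove sequence.
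\begin{itemize}
\item[(i)] For every window $V$ and compact $K\subset G$ we have $|\oplam(V)\cap\partial_KA_n|=o(v_n)$.
\item[(ii)] The measures $\mu_n=v_n^{-1}\sum_{\ell\in L\cap A_n}\delta_{\ell^\star}$ converge vaguely to $\rho\,\theta_H$. In particular, $\limsup_n\mu_n(f)\le\rho\int f\dd\theta_H$ for upper semicontinuous $f:H\to[0,\infty)$ of compact support, and $\mu_n(O)\to\rho\,\theta_H(O)$ for windows $O$ that are open and have null boundary.
\item[(iii)] For all windows $O,V$ with $O$ open, $\liminf_n\inf_{h\in V}\mu_n(Oh)\ge\rho\,\theta_H(O)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mathcal L$ meets compact sets in finitely many points, there is an open relatively compact unit neighbourhood $Q\subset G$ with $QQ^{-1}\cap\oplam(V^{-1}V)\subset\{e\}$. The sets $xQ$ with $x\in\oplam(V)$ are disjoint. Hence $|\oplam(V)\cap M|\le\theta_G(MQ)/\theta_G(Q)$ for every $M\subset G$. Taking $M=\partial_KA_n$ proves (i), because $MQ\subset\partial_{K\cl(Q)}A_n$. Taking $M=A_n$ shows that $(\mu_n)$ is vaguely bounded.

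By (i), a vague cluster point of $(\mu_n)$ is right invariant under $L^\star$, and hence under $H$. It thus equals $c\,\theta_H$ for some $c\ge0$. Let $\mathcal F$ be a relatively compact fundamental domain, and for $f\in C_c(H)$ define $\tilde f\in C_c(H)$ by $\tilde f(y)=\int_{\mathcal F}f(yh)\dd(g,h)$. Using (i) once more, we get
\begin{displaymath}
\int f\dd\theta_H=\frac1{v_n}\int_{\mathcal F}\sum_{\ell\in L}1_{A_n}(\ell g)f(\ell^\star h)\dd(g,h)=\mu_n(\tilde f)+o(1).
\end{displaymath}
As $\int\tilde f\dd\theta_H=\rho^{-1}\int f\dd\theta_H$, we conclude that $c=\rho$. This proves (ii).

For (iii), take a compact $K\subset O$ and an open unit neighbourhood $U$ with $KUU^{-1}\subset O$. Cover $V$ by finitely many sets $Uh_j$. If $h\in Uh_j$, then $Oh$ contains the open set $KUh_j$, and $\liminf_n\mu_n(KUh_j)\ge\rho\,\theta_H(K)$ by (ii). Now use inner regularity of $\theta_H$.
\end{proof}

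\section{Pattern entropy of weak model sets}\label{sec:ent}

\subsection{Pattern entropy and local multiplicity}

Fix a weak model set $\Lambda=\oplam(W)$. For a compact $A\subset G$ and a window $V$, let
\begin{displaymath}
N_A(V)=\left|\{x^{-1}\Lambda\cap A\mid x\in\oplam(V)\}\right|.
\end{displaymath}
All patterns counted here lie in the finite set $A\cap\oplam(V^{-1}W)$. The number of \emph{centred} $A$-patterns is $N^*_A(\Lambda)=N_A(W)$, and the \emph{pattern entropy} of \cite{hr15} is
\begin{displaymath}
h^*_{\mathcal A}(\Lambda)=\limsup_{n\to\infty}\frac1{v_n}\log N^*_{A_n}(\Lambda),
\end{displaymath}
where $\log0=0$. For finite sets $P\subset F\subset L$, consider the \emph{acceptance domain} $C(P,F)$ and the closure of its lattice part,
\begin{displaymath}
C(P,F)=\bigl\{h\in H\mid\{\ell\in F\mid h\ell^\star\in W\}=P\bigr\},\qquad
D(P,F)=\cl\bigl(L^\star\cap C(P,F)\bigr).
\end{displaymath}
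Thus $x\in L$ satisfies $x^{-1}\Lambda\cap F=P$ if and only if $x^\star\in C(P,F)$. For fixed $F$, the closed sets $D(P,F)$ cover $H$, and they are compact for $P\ne\varnothing$.

\begin{definition}[Local multiplicity]
For finite $F\subset L$ and $h\in H$, let $m_F(h)$ be the number of sets $P\subset F$ with $h\in D(P,F)$. We put
\begin{displaymath}
\eta(W)=\inf_F\frac1{|F|}\int_H\log m_F\dd\theta_H,
\end{displaymath}
where $F$ runs through the non-empty finite subsets of $L$. A Borel set $B\subset H$ is \emph{free} for $W$ if, for every such $F$, we have $m_F(h)=2^{|F|}$ for almost all $h$ satisfying $hF^\star\subset B$.
\end{definition}

Freeness is an almost-everywhere relative of the local independence used in \cite{jlo19}. It is immediate from the definition that
\begin{equation}\label{eq:local}
m_F(h)=\min\{N_F(V)\mid V\text{ is a relatively compact neighbourhood of }h\}.
\end{equation}
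In particular, $m_F$ increases with $F$. If $h\ell^\star\notin\partial W$, then $1_W(x^\star\ell^\star)$ is constant for $x^\star$ near $h$. Therefore
\begin{equation}\label{eq:bF}
1\le m_F(h)\le2^{b_F(h)},\qquad\text{where } b_F(h)=|\{\ell\in F\mid h\ell^\star\in\partial W\}|.
\end{equation}
Note that $\int b_F\dd\theta_H=|F|\,\theta_H(\partial W)$.

\begin{lemma}\label{lem:free}
If $B$ is free for $W$, then $\theta_H(B)\log2\le\eta(W)$. Moreover, we always have $\eta(W)\le\theta_H(\partial W)\log2$, with equality if and only if $\partial W$ is free.
\end{lemma}

\begin{proof}
Let $B$ be free and let $F(h)=\{\ell\in F\mid h\ell^\star\in B\}$. Then $m_F(h)\ge m_{F(h)}(h)=2^{|F(h)|}$ for almost all $h$, and integration gives the first claim. The upper bound follows from \eqref{eq:bF}. If it is attained, then $m_F=2^{b_F}$ almost everywhere for each $F$, so $\partial W$ is free. The converse is the first claim with $B=\partial W$.
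\end{proof}

\subsection{The pattern entropy formula}

We write $\Ent$ for Shannon entropy and recall Shearer's inequality \cite{cgfs86}.

\begin{lemma}[Shearer's inequality]\label{lem:shearer}
Let $S$ be a random subset of a finite set $E$. Let $(E_j)_{j\in J}$ be a finite family of sets such that each point of $E$ belongs to at least $r$ of them. Then $r\,\Ent(S)\le\sum_{j\in J}\Ent(S\cap E_j)$. \qed
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\Lambda=\oplam(W)$ be a weak model set in a cut-and-project scheme $(G,H,\mathcal L)$, and let $\mathcal A$ be any van Hove sequence in $G$.
\begin{itemize}
\item[(i)] The pattern entropy is a limit, and
\begin{displaymath}
h^*_{\mathcal A}(\Lambda)=\lim_{n\to\infty}\frac{\log N^*_{A_n}(\Lambda)}{\theta_G(A_n)}
=\dens(\mathcal L)\,\inf_F\frac1{|F|}\int_H\log m_F\dd\theta_H .
\end{displaymath}
\item[(ii)] Equality holds in \eqref{eq:hr} if and only if $\partial W$ is free for $W$.
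\end{itemize}
\end{theorem}

\begin{remarks}\label{rem:main}
(i) From now on we write $h^*(\Lambda)=\rho\,\eta(W)$. The direct space enters only through the factor $\rho$.

(ii) Every $F$ gives an upper bound which is at least as good as \eqref{eq:hr}. For $F=\{e\}$, the boundary $\partial W$ is replaced by its subset $\cl(\Lambda^\star)\cap\cl(L^\star\setminus\Lambda^\star)$. If the kernel of the star map contains a set $F$ of $k$ elements, then $m_F=m_{\{e\}}$, and \eqref{eq:hr} improves by the factor $1/k$.

(iii) Let $\Lambda_0=\oplam(W_0)$ with $W\subset W_0$ and $\theta_H(\partial W_0)=0$. The number of coloured $A$-patterns $(x^{-1}\Lambda\cap A,\,x^{-1}\Lambda_0\cap A)$ with $x\in\Lambda_0$ lies between $N^*_A(\Lambda)$ and $N_A(W_0)N_A^*(\Lambda_0)$. By the theorem and \eqref{eq:upper} below, the coloured pattern entropy of \cite{hr15} also equals $\rho\,\eta(W)$.
\end{remarks}

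\begin{remark}
Downarowicz, Frej and Romagnoli \cite{dfr16} used Shearer's inequality to write the entropy of a subshift over an amenable group as an infimum over all finite sets. Our formula is a fibrewise version of their rule, in the spirit of \cite{b71,lw77}, for the action of $L$ on the possibly non-compact space $H$. The last step of the proof deals with the centring of patterns. It is needed because $\Lambda$ may have arbitrarily large holes.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from (i) and Lemma~\ref{lem:free}. To prove (i), put $s=\rho\,\eta(W)$.

\smallskip\noindent\emph{Step 1.} We show that every window $V$ satisfies
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}v_n^{-1}\log N_{A_n}(V)\le s.
\end{equation}
Fix a non-empty finite $F\subset L$ and a compact unit neighbourhood $U\subset H$. Let $m^U_F=\sum_{P\subset F}1_{U^{-1}D(P,F)}$, so that $N_F(Uh)\le m_F^U(h)$. The function $\log m_F^U$ is non-negative, upper semicontinuous and compactly supported.

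Given $g\in H$, let $S$ be uniformly distributed on the patterns $x^{-1}\Lambda\cap A_n$ with $x\in\oplam(Ug)$. These are subsets of a finite set $E\subset L\cap A_n$. Each point of $E$ lies in exactly $|F|$ of the sets $\ell F$ with $\ell\in EF^{-1}$. The trace $S\cap\ell F$ is determined by $(x\ell)^{-1}\Lambda\cap F$, and $(x\ell)^\star\in Ug\ell^\star$. So this trace takes at most $m_F^U(g\ell^\star)$ values, and Lemma~\ref{lem:shearer} gives
\begin{displaymath}
|F|\log N_{A_n}(Ug)\le\sum_{\ell\in L\cap A_nF^{-1}}\log m_F^U(g\ell^\star).
\end{displaymath}
By Lemma~\ref{lem:df}~(i), the terms with $\ell\notin A_n$ contribute $o(v_n)$. Since finitely many sets $Ug$ cover $V$ and $v_n\to\infty$, Lemma~\ref{lem:df}~(ii) yields
\begin{displaymath}
\limsup_{n\to\infty}v_n^{-1}\log N_{A_n}(V)\le\frac\rho{|F|}\int_H\log m_F^U\dd\theta_H .
\end{displaymath}
As $U$ shrinks, $\log m_F^U$ decreases pointwise to $\log m_F$. The integrals converge, by monotone convergence for decreasing nets of compactly supported upper semicontinuous functions. Taking the infimum over $F$ proves \eqref{eq:upper}.

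This settles the case $s=0$. From now on let $s>0$, so that $\Lambda\neq\varnothing$, and fix a compact unit neighbourhood $U\subset H$.

\smallskip\noindent\emph{Step 2.} We show that for every $s'<s$ there is $g\in H$ such that
\begin{equation}\label{eq:lower}
\log N_{A_k}(Ug)\ge s'v_k\quad\text{for infinitely many }k.
\end{equation}
Let $\varepsilon>0$, and let $Q\subset H$ be an open relatively compact unit neighbourhood. Apply Remark~\ref{rem:cps}~(iii) to $K=\cl(W)\cl(Q)$, and multiply the resulting set by $Q$ from the left. We obtain a non-empty open window $B$ such that the open window $V=\cl(W)B$ satisfies $\theta_H(V)\le(1+\varepsilon)\theta_H(B)$.

Let $F_k=A_k\cap\oplam(B^{-1})$. Outside $V$ we have $m_{F_k}=1$ by \eqref{eq:bF}. On $V$ we have $m_{F_k}\le N_{A_k}(V)$ by \eqref{eq:local}. Hence
\begin{displaymath}
\eta(W)\,|F_k|\le\int_H\log m_{F_k}\dd\theta_H\le(1+\varepsilon)\,\theta_H(B)\log N_{A_k}(V).
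\end{displaymath}
Lemma~\ref{lem:df} gives $\liminf_k|F_k|/v_k\ge\rho\,\theta_H(B)$. Therefore $\liminf_kv_k^{-1}\log N_{A_k}(V)\ge s/(1+\varepsilon)$, which exceeds $s'$ for small $\varepsilon$. Covering $V$ by finitely many sets $Ug$, we get \eqref{eq:lower} for one of them.

\smallskip\noindent\emph{Step 3.} Choose an open window $O\supset U^{-1}W$ with null boundary, and put $\kappa=\rho\,\theta_H(O)>0$. Choose $\lambda>0$ with $\kappa \exp(-\lambda)\le s/2$. Define
\begin{displaymath}
M_n=N_{A_n}(UO),\qquad d_n=\log M_n-\log N^*_{A_n}(\Lambda),\qquad
r_n=\min_{h\in O}|A_n\cap\oplam(O^{-1}h)|.
\end{displaymath}
Then $d_n\ge0$ since $W\subset UO$. We claim that, for every $n$,
\begin{equation}\label{eq:key}
s\,r_n+\frac s{2\lambda}\,d_n\le\kappa\log(2M_n).
\end{equation}
This will finish the proof. Indeed, $\liminf_n r_n/v_n\ge\kappa$ by Lemma~\ref{lem:df}~(iii), and $\limsup_nv_n^{-1}\log M_n\le s$ by Step~1. So \eqref{eq:key} forces $\log M_n=sv_n+o(v_n)$ and $d_n=o(v_n)$.

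To prove \eqref{eq:key}, fix $n$ and $s'<s$. Take $g$ and $k$ as in \eqref{eq:lower}, and put $\Delta=\oplam(g^{-1}O)$. Every $x\in\oplam(Ug)$ satisfies $x^{-1}\Lambda\subset\Delta$ and $x\Delta\subset\oplam(UO)$. For each of the $N_{A_k}(Ug)$ patterns, select one position in $\oplam(Ug)$ where it occurs, and let $x$ be uniformly distributed on the selected positions. Then $S=x^{-1}\Lambda\cap A_k$ is a random subset of $\Delta\cap A_k$ with $\Ent(S)\ge s'v_k$. Let
\begin{displaymath}
J_k=\Delta\cap(A_k\cup A_kA_n^{-1}),\qquad p_\ell=\mathrm{Prob}(x\ell\in\Lambda)\quad(\ell\in J_k).
\end{displaymath}
By Lemma~\ref{lem:df} we have $|J_k|=\kappa v_k+o(v_k)$ as $k\to\infty$.

An event of probability $p$ has entropy at most $\lambda p+\log(1+\exp(-\lambda))\le\lambda p+\exp(-\lambda)$. Subadditivity of entropy thus gives
\begin{equation}\label{eq:mass}
s'v_k\le\lambda\sum_{\ell\in J_k}p_\ell+\exp(-\lambda)\,|J_k|.
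\end{equation}
For $\ell\in J_k$, the trace $S\cap\ell A_n$ is determined by $(x\ell)^{-1}\Lambda\cap A_n$. This pattern takes at most $M_n$ values, and at most $N^*_{A_n}(\Lambda)$ values on the event $x\ell\in\Lambda$. Conditioning on this event, we find
\begin{displaymath}
\Ent(S\cap\ell A_n)\le\log2+p_\ell\log N^*_{A_n}(\Lambda)+(1-p_\ell)\log M_n=\log(2M_n)-p_\ell d_n .
\end{displaymath}
If $y\in\Delta\cap A_k$, then $gy^\star\in O$, and $ya^{-1}\in J_k$ for every $a\in A_n\cap\oplam(O^{-1}gy^\star)$. Hence $y$ lies in at least $r_n$ of the sets $\ell A_n$ with $\ell\in J_k$. By Lemma~\ref{lem:shearer},
\begin{displaymath}
r_ns'v_k\le|J_k|\log(2M_n)-d_n\sum_{\ell\in J_k}p_\ell .
\end{displaymath}
Insert \eqref{eq:mass}, divide by $v_k$ and let $k\to\infty$ along the indices in \eqref{eq:lower}. This gives
\begin{displaymath}
s'r_n+\lambda^{-1}\bigl(s'-\kappa\exp(-\lambda)\bigr)d_n\le\kappa\log(2M_n).
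\end{displaymath}
None of $r_n,d_n,M_n,\kappa,\lambda$ depends on $s'$. Letting $s'\to s$ proves \eqref{eq:key}.
\end{proof}

Equality in \eqref{eq:hr} has a consequence for point densities.

\begin{proposition}\label{prop:ue}
If equality holds in \eqref{eq:hr}, then
\begin{displaymath}
\liminf_{n\to\infty}\frac1{v_n}\max_{x,y\in L}\bigl(|\Lambda\cap xA_n|-|\Lambda\cap yA_n|\bigr)\ge\dens(\mathcal L)\,\theta_H(\partial W).
\end{displaymath}
\end{proposition}

\begin{proof}
Let $F_n(h)=\{\ell\in L\cap A_n\mid h\ell^\star\in\partial W\}$, and let $O$ be a non-empty open window. The function $f(y)=\theta_H(Oy\cap\partial W)$ belongs to $C_c(H)$ and has integral $\theta_H(O)\theta_H(\partial W)$. Since $\int_O|F_n(h)|\dd\theta_H(h)=v_n\mu_n(f)$, Lemma~\ref{lem:df} shows that $|F_n(h)|\ge\rho\,\theta_H(\partial W)v_n-o(v_n)$ for a set of $h$ of positive measure. As $\partial W$ is free, one of these $h$ admits $x,y\in L$, with $x^\star,y^\star$ arbitrarily close to $h$, such that $xF_n(h)\subset\Lambda$ and $yF_n(h)\cap\Lambda=\varnothing$. If $x^\star,y^\star$ are close enough to $h$, then $x^{-1}\Lambda$ and $y^{-1}\Lambda$ agree on $A_n\setminus F_n(h)$.
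\end{proof}

\section{Almost every lattice}\label{sec:ae}

In this section $H$ is second countable. The \emph{essential closure} $\ecl(E)$ of a Borel set $E\subset H$ consists of the points all of whose neighbourhoods meet $E$ in positive measure. It is closed, it contains almost every point of $E$, and it equals $\cl(E)$ if $E$ is open. The \emph{essential boundary} of $W$ is
\begin{displaymath}
\ebd W=\ecl(W)\cap\ecl(W^c)\subset\partial W.
\end{displaymath}
By the properties just listed, $\theta_H(\ebd W)=\theta_H(\partial W)$ whenever $W$ is closed or open.

\subsection{Translates of the window}

The acceptance domains of $tW$ are the sets $tC(P,F)$. Write $D_t(P,F)$ for the analogue of $D(P,F)$ with window $tW$.

\begin{lemma}\label{lem:transl}
For every $t\in H$ we have $D_t(P,F)\supset t\cl(\inte C(P,F))$. If $W$ is Borel, then almost every $t$ satisfies $D_t(P,F)=t\ecl(C(P,F))$ for all $P,F$.
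\end{lemma}

\begin{proof}
We have $D_t(P,F)=t\cl(t^{-1}L^\star\cap C(P,F))$, and $t^{-1}L^\star$ is dense. This gives the first claim. Now let $E=C(P,F)\cap O$, with $O$ taken from a countable base of $H$. Then $t^{-1}L^\star$ meets $E$ if and only if $t^{-1}\in EL^\star$. This happens for almost no $t$ if $E$ is null, and for almost every $t$ otherwise, by Lemma~\ref{lem:basic}~(ii).
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that in any fixed scheme the entropy of $\oplam(tW)$ is the same for almost all $t$, provided that $W$ is Borel. We now determine this value for a random lattice.

\subsection{Random lattices}

\begin{definition}[Diffuse random lattice]
Let $\Gamma$ be a countable group and $(\Omega,\mathbb P)$ a probability space. For each $\omega\in\Omega$, let $(G,H,\mathcal L_\omega)$ be a cut-and-project scheme with a given isomorphism $\Gamma\to\mathcal L_\omega$, whose $H$-component is denoted by $\tau_\omega$. We call $(\mathcal L_\omega)$ a \emph{diffuse random lattice} if, for every $\gamma\ne e$, the map $\omega\mapsto\tau_\omega(\gamma)$ is measurable and its distribution is absolutely continuous with respect to $\theta_H$.
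\end{definition}

We identify the projection of $\mathcal L_\omega$ to $G$ with $\Gamma$, so that $\tau_\omega$ becomes the star map, and we write $\oplam_\omega$ for the associated weak model sets.

\begin{remark}\label{rem:ex}
After removing a null set of parameters, the following are examples.
\begin{itemize}
\item[(i)] $g\mathbb Z^{d+m}\subset\mathbb R^d\times\mathbb R^m$, where $d,m\ge1$ and the matrix $g$ has a Lebesgue density.
\item[(ii)] The image of a fixed lattice in $\mathbb R^d\times\mathbb R^m$ with injective star map under $(x,y)\mapsto(x,rRy)$. Here $r>0$ has a density, and $R$ is an independent Haar distributed orthogonal matrix. This amounts to keeping the lattice and rotating and rescaling the window at random.
\item[(iii)] $\{(n,n\alpha)\mid n\in\mathbb Z\}\subset\mathbb Z\times H$, where $\alpha$ is a Haar distributed element of a torus $H$, or a Haar distributed unit of the $p$-adic integers $H=\mathbb Z_p$.
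\end{itemize}
\end{remark}

\begin{theorem}\label{thm:random}
Let $(\mathcal L_\omega)$ be a diffuse random lattice and let $W$ be a Borel window. Then the following holds for almost every $\omega$.
\begin{itemize}
\item[(i)] For almost every $t\in H$,
\begin{displaymath}
h^*(\oplam_\omega(tW))=\dens(\mathcal L_\omega)\,\theta_H(\ebd W)\log2 .
\end{displaymath}
\item[(ii)] If $W$ is topologically regular, then for every $t\in H$,
\begin{displaymath}
h^*(\oplam_\omega(tW))=\dens(\mathcal L_\omega)\,\theta_H(\partial W)\log2 .
\end{displaymath}
\end{itemize}
\end{theorem}

\begin{remarks}
(i) For a compact or open window, part (i) says that \eqref{eq:hr} is an equality for almost all translates. This is the precise counterpart of Moody's density theorem \cite{m02}.

(ii) Schlottmann \cite{sch00} asked whether a boundary of positive measure rules out unique ergodicity. There are counterexamples \cite{bjl16,fgjo21}. However, for a topologically regular Euclidean window with $\theta_H(\partial W)>0$, part (ii) and Proposition~\ref{prop:ue} show that, for almost every lattice, no translate of the window gives a model set with uniform density. So none of these model sets has a uniquely ergodic hull.
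\end{remarks}

The theorem rests on the following lemma. A small shift can push one chosen boundary point to either side of the boundary. The other lattice points are at diffuse random positions and are unlikely to notice this shift. The points can therefore be treated one after the other, although their joint distribution may be singular.

\begin{lemma}\label{lem:move}
Let $V_0,V_1\subset H$ be disjoint Borel sets and let $B=\ecl(V_0)\cap\ecl(V_1)$. Then almost every $\omega$ has the following property. For all finite $P\subset F\subset\Gamma$, almost every $h$ with $h\tau_\omega(F)\subset B$ lies in the essential closure of
\begin{displaymath}
Z=\{y\in H\mid y\tau_\omega(P)\subset V_1,\ y\tau_\omega(F\setminus P)\subset V_0\}.
\end{displaymath}
\end{lemma}

\begin{proof}
Fix a countable dense subgroup $\Sigma\subset H$ and a countable base of $H$, both independent of $\omega$. Let $\chi=(1_{V_0},1_{V_1},1_B):H\to\{0,1\}^3$. Call $y\in B$ \emph{movable for $\omega$} if, for each $i\in\{0,1\}$, each finite $T\subset\Gamma\setminus\{e\}$ and each basic unit neighbourhood $U$, there is $\sigma\in\Sigma\cap U$ such that
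\begin{equation}\label{eq:movable}
\sigma y\in V_i\qquad\text{and}\qquad\chi(\sigma y\tau_\omega(\gamma))=\chi(y\tau_\omega(\gamma))\quad\text{for all }\gamma\in T.
\end{equation}
All quantifiers are countable, so this condition is jointly measurable in $(\omega,y)$.

By Lemma~\ref{lem:basic}~(ii), for almost every $y$ the set $\Sigma y$ meets every set $V_i\cap O$ of positive measure, where $O$ is basic. Fix such a point $y\in B$, and fix $i$ and $T$. Since $y\in\ecl(V_i)$, there are $\sigma_k\in\Sigma$ with $\sigma_k\to e$ and $\sigma_ky\in V_i$. By continuity of translations in $L^1$, the functions $\chi(\sigma_k\,\cdot\,)$ converge to $\chi$ in measure on compact sets. For $\gamma\ne e$, the random point $y\tau_\omega(\gamma)$ has an absolutely continuous distribution. Hence
\begin{displaymath}
\mathbb P\bigl(\chi(\sigma_ky\tau_\omega(\gamma))\ne\chi(y\tau_\omega(\gamma))\text{ for some }\gamma\in T\bigr)\longrightarrow0 .
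\end{displaymath}
So, almost surely, \eqref{eq:movable} holds with $\sigma=\sigma_k$ for infinitely many $k$. Thus $y$ is movable for almost every $\omega$. By Fubini's theorem, for almost every $\omega$, almost every point of $B$ is movable.

Fix such an $\omega$ and write $\tau=\tau_\omega$. Let $F=\{\gamma_1,\dots,\gamma_q\}$, and put $V^{(j)}=V_1$ if $\gamma_j\in P$ and $V^{(j)}=V_0$ otherwise. Since $\Sigma$ and $\Gamma$ are countable, almost every $h$ has the following two properties:
\begin{itemize}
\item[(a)] every point of $\Sigma h\tau(\Gamma)\cap B$ is movable;
\item[(b)] $\Sigma h\cap Z\subset\ecl(Z)$.
\end{itemize}
Take such an $h$ with $h\tau(F)\subset B$, and let $O$ be an open neighbourhood of $h$. Starting from $h_0=h$, we construct $h_1,\dots,h_q\in\Sigma h\cap O$ such that
\begin{displaymath}
h_j\tau(\gamma_i)\in V^{(i)}\quad\text{for }i\le j,\qquad h_j\tau(\gamma_i)\in B\quad\text{for }i>j.
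\end{displaymath}
Given $h_{j-1}$, the point $y=h_{j-1}\tau(\gamma_j)$ is movable by (a). Apply \eqref{eq:movable} with the target set $V^{(j)}$, with $T=(\gamma_j^{-1}F)\setminus\{e\}$, and with $U$ so small that $Uh_{j-1}\subset O$. Then $h_j=\sigma h_{j-1}$ is as required. In the end $h_q\in Z$, so $h_q\in O\cap\ecl(Z)$ by (b). As $O$ was arbitrary and $\ecl(Z)$ is closed, we get $h\in\ecl(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For (i), apply Lemma~\ref{lem:move} to $V_1=W$ and $V_0=W^c$. Then $B=\ebd W$ and $Z=C(P,F)$. By Lemma~\ref{lem:transl}, the set $t\,\ebd W$ is free for $tW$ for almost every $t$, and for these $t$ it is exactly the set where $m_{\{e\}}=2$. Lemma~\ref{lem:free} and the choice $F=\{e\}$ give $\eta(tW)=\theta_H(\ebd W)\log2$. Now apply Theorem~\ref{thm:main}.

For (ii), take the open sets $V_1=\inte W$ and $V_0=W^c$. Then $B=\partial W$ by topological regularity, and $Z$ is an open subset of $C(P,F)$. By Lemma~\ref{lem:transl}, we have $t\cl(Z)\subset D_t(P,F)$ for every $t$. Hence $t\,\partial W$ is free for $tW$, and Theorem~\ref{thm:main}~(ii) applies.
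\end{proof}

\subsection{Euclidean schemes}

In Euclidean space the window need not be translated at all.

\begin{theorem}\label{thm:euclid}
Let $d,m\ge1$ and let $W\subset H=\mathbb R^m$ be a bounded Borel set. For Lebesgue almost every $g\in\mathrm{GL}(d+m,\mathbb R)$, the lattice $\mathcal L=g\mathbb Z^{d+m}\subset\mathbb R^d\times\mathbb R^m$ satisfies
\begin{displaymath}
h^*(\oplam(W))=\dens(\mathcal L)\,\theta_H(\ebd W)\log2 .
\end{displaymath}
If $W$ is compact or open, then $\ebd W$ can be replaced by $\partial W$.
\end{theorem}

We use additive notation and identify $L$ with $\mathbb Z^{d+m}$. The star map is then $z\mapsto Mz$, where the matrix $M$ consists of the last $m$ rows of $g$. The acceptance domains depend on $M$, so we have to check that $L^\star$ does not avoid them.

\begin{lemma}\label{lem:hit}
For almost every $M$ we have $D(P,F)\supset\ecl(C(P,F))$ for all finite $P\subset F\subset\mathbb Z^{d+m}$.
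\end{lemma}

\begin{proof}
Fix $P,F$ and a bounded open box $O$ with rational vertices. It suffices to show that, for almost every $M$, the set $C(P,F)\cap O$ is null or meets $M\mathbb Z^{d+m}$. By Fubini's theorem we may fix all columns of $M$ except for the last one, $u$. We may assume that the first $m$ columns generate a lattice $\Delta\subset\mathbb R^m$, and that $u$ ranges over a fundamental parallelepiped $\Pi$ of $\Delta$. Let $Y$ be the Borel set of those $u\in\Pi$ for which $C(P,F)\cap O$ misses $M\mathbb Z^{d+m}$.

Each $Mz$ with $z\in F$ has the form $c+ku$ with fixed $c\in\mathbb R^m$ and $k\in\mathbb Z$. So the indicator function of $C(P,F)\cap O$ can be written as
\begin{displaymath}
\Phi(u,y)=\prod_{j=0}^{|F|}f_j(y+c_j+k_ju),\qquad c_j\in\mathbb R^m,\ k_j\in\mathbb Z,
\end{displaymath}
where $c_0=0$, $k_0=0$, $f_0=1_O$, and the other $f_j$ are $1_W$ or $1_{W^c}$. Since $O$ and $\Pi$ are bounded, we may truncate the $f_j$ to have bounded support. We claim that
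\begin{equation}\label{eq:fejer}
\lim_{k\to\infty}\int_Y\sum_{\delta\in\Delta}\Phi(u,\delta+ku)\dd u=\frac1{\operatorname{vol}(\Pi)}\int_Y\int_{\mathbb R^m}\Phi(u,y)\dd y\dd u
\end{equation}
holds for arbitrary integrable Borel functions $f_j$ with values in $[0,1]$.

If the $f_j$ are continuous and compactly supported, then $\sum_\delta\Phi(u,\delta+y)$ is a continuous function on $\cl(\Pi)\times\mathbb R^m/\Delta$. It is a uniform limit of trigonometric polynomials in $y$ with coefficients continuous in $u$, and \eqref{eq:fejer} follows from the Riemann--Lebesgue lemma. Next, multiplication by a non-zero integer preserves Haar measure on $\mathbb R^m/\Delta$. Hence, for integrable $\phi\ge0$ and $k+k_j\ne0$,
\begin{displaymath}
\int_\Pi\sum_{\delta\in\Delta}\phi(\delta+c_j+(k+k_j)u)\dd u=\|\phi\|_1 .
\end{displaymath}
Changing one $f_j$ by $\varepsilon$ in $L^1$ therefore changes the integral on the left of \eqref{eq:fejer} by at most $\varepsilon$, for all large $k$. The same is true of the right-hand side. The claim follows by approximation.

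For our original $\Phi$, the left-hand side of \eqref{eq:fejer} vanishes, since $\delta+ku\in M\mathbb Z^{d+m}$. Hence $C(P,F)\cap O$ is null for almost every $u\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Give $g$ a positive probability density, as in Remark~\ref{rem:ex}~(i). Lemma~\ref{lem:move} with $V_1=W$ and $V_0=W^c$, combined with Lemma~\ref{lem:hit}, shows that $\ebd W$ is almost surely free for $W$. Thus $\eta(W)\ge\theta_H(\ebd W)\log2$.

Conversely, $L^\star\setminus\{0\}$ almost surely avoids the null sets $W\setminus\ecl(W)$ and $W^c\setminus\ecl(W^c)$. Then $m_{\{0\}}=1$ outside $\ebd W\cup\{0\}$, which gives the opposite inequality. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Windows of prescribed entropy}\label{sec:range}

We return to a fixed scheme and show that, there, \eqref{eq:hr} is the only relation between boundary volume and entropy.

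\begin{theorem}\label{thm:range}
Let $(G,H,\mathcal L)$ be a cut-and-project scheme with second countable $H$ and injective star map, and let $0\le\alpha\le\beta<\theta_H(H)$. Then there is a non-empty topologically regular window $W$ such that
\begin{displaymath}
\theta_H(\partial W)=\beta\qquad\text{and}\qquad h^*(\oplam(tW))=\dens(\mathcal L)\,\alpha\log2\quad\text{for every }t\in H.
\end{displaymath}
\end{theorem}

\begin{remarks}
(i) Injectivity of the star map is necessary by Remark~\ref{rem:main}~(ii). Taking $\alpha<\beta$ shows that every such lattice is exceptional, in the sense of Section~\ref{sec:ae}, for some window.

(ii) For $H=\mathbb R$, windows attaining the bound and windows of zero entropy with thick boundary are due to \cite{jlo19} and \cite{fgjo21}. The two halves of our construction take up the ideas of local independence and of self-similarity from these papers. The realisation theorem in \cite[Sec.~1]{d26} concerns discrete $G$ and compact $H$, and it does not prescribe the boundary volume.
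\end{remarks}

By Lemma~\ref{lem:df} and injectivity of the star map, all non-empty open subsets of $H$ are infinite. So $H$ is not discrete, and $\theta_H$ has no atoms. We fix a right invariant metric on $H$ that induces its topology. The proof needs two lemmas.

\begin{lemma}\label{lem:union}
Let $W=\bigcup_{i=1}^rW_iT_i^\star$ with windows $W_i$ and non-empty finite sets $T_i\subset L$. Then $\eta(W)\le\sum_i\theta_H(\partial W_i)\log2$.
\end{lemma}

\begin{proof}
Let $T=\bigcup_iT_i$. Since $\oplam(W)=\bigcup_i\oplam(W_i)T_i$, the $F$-pattern of $\oplam(W)$ at $x\in L$ is determined by the $FT^{-1}$-patterns of the sets $\oplam(W_i)$ at $x$. By \eqref{eq:local}, the function $m_F$ for $W$ is at most the product of the functions $m_{FT^{-1}}$ for the $W_i$. So \eqref{eq:bF} gives
\begin{displaymath}
\eta(W)\le\frac{|FT^{-1}|}{|F|}\sum_i\theta_H(\partial W_i)\log2 .
\end{displaymath}
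As $L$ is amenable, the quotient can be made arbitrarily close to $1$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $O$ be an open window, let $0\le u<u'\le\theta_H(O)$ and let $\delta>0$. Then there are finitely many blocks $Q_i$ of diameter less than $\delta$ and elements $\ell_i\in L$ such that the sets $Q_i$ and $Q_i\ell_i^\star$ are all pairwise disjoint, lie in $O$, and have total measure in $(u,u')$.
\end{lemma}

\begin{proof}
Take disjoint Borel sets $E,E'\subset O$, each of measure $(u+u')/4$, and enumerate $L=\{\ell_1,\ell_2,\dots\}$. Recursively, let $E_i$ be the set of $h\in E\setminus\bigcup_{j<i}E_j$ with $h\ell_i^\star\in E'\setminus\bigcup_{j<i}E_j\ell_j^\star$. The remainders $E_\infty=E\setminus\bigcup_iE_i$ and $E'_\infty=E'\setminus\bigcup_iE_i\ell_i^\star$ have equal measure, and $E_\infty L^\star\cap E'_\infty=\varnothing$. By Lemma~\ref{lem:basic}~(ii), both are null.

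Subdivide the $E_i$ into Borel sets of diameter less than $\delta/2$. Keep finitely many of them and pass to non-empty compact subsets, losing so little that these and their translates have total measure greater than $u$. The resulting compact sets are pairwise disjoint. By Lemma~\ref{lem:basic}~(i) and outer regularity, they can be enlarged to blocks with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $c=\beta-\alpha$. Choose disjoint open windows $O_0,O_1$ with $\theta_H(O_0)>c$ and $\theta_H(O_1)>\alpha$. We construct $W$ as a union of two windows $W_0\subset O_0$ and $W_1\subset O_1$.

\smallskip\noindent\emph{A part without entropy.} A \emph{tower} is a pair $(Q,T)$ of a block $Q$ and a finite set $T\subset L$ containing $e$. Its \emph{levels} are the sets $Q\ell^\star$ with $\ell\in T$. For $k\ge1$ we construct a finite family $\mathcal T_k$ of towers with $|T|=2^k$. All levels of $\mathcal T_k$ will be pairwise disjoint and of diameter less than $1/k$, and their union $K_k\subset O_0$ will satisfy $c<\theta_H(K_k)<c+1/k$.

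Lemma~\ref{lem:pair} provides $\mathcal T_1$. Given $\mathcal T_k$, choose $q<q'<1$ such that $q\,\theta_H(K_k)$ and $q'\theta_H(K_k)$ lie in $(c,c+1/(k+1))$. For each $(Q,T)\in\mathcal T_k$, apply Lemma~\ref{lem:pair} to $\inte Q$ with $u=q\,\theta_H(Q)$, $u'=q'\theta_H(Q)$ and $\delta=1/(k+1)$. The towers $(Q_i,T\cup\ell_iT)$ obtained in this way form $\mathcal T_{k+1}$. The open set $(\inte Q)\setminus K_{k+1}$ is non-empty, and we choose a block $R_Q$ which is a proper subset of it. Let
\begin{displaymath}
R_k=\bigcup_{(Q,T)\in\mathcal T_k}R_QT^\star\subset K_k\setminus K_{k+1},\qquad X_0=\bigcap_kK_k,\qquad W_0=X_0\cup\bigcup_kR_k .
\end{displaymath}
The set $W_0=\bigcap_k(R_1\cup\dots\cup R_{k-1}\cup K_k)$ is compact. Every level of $\mathcal T_k$ contains an interior point of $W_0$ and a point outside $W_0$. Hence $X_0\subset\cl(\inte W_0)\cap\partial W_0$, and $W_0$ is topologically regular. Since $\partial W_0\subset X_0\cup\bigcup_k\partial R_k$, we have $\theta_H(\partial W_0)=\theta_H(X_0)=c$.

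All stages after the $k$th treat the levels of a tower in $\mathcal T_k$ alike. Indeed, for $E\subset Q_i$ we have $E(T\cup\ell_iT)^\star=(E\cup E\ell_i^\star)T^\star$ with $E\cup E\ell_i^\star\subset Q$. By induction we obtain, for every $k$,
\begin{equation}\label{eq:selfsim}
W_0=R_1\cup\dots\cup R_{k-1}\cup\bigcup_{(Q,T)\in\mathcal T_k}(W_0\cap Q)T^\star .
\end{equation}
Here the $R_j$ have null boundary, and the boundaries of the sets $W_0\cap Q$ have total measure at most $\sum_Q\theta_H(Q)\le2^{-k}\theta_H(O_0)$.

\smallskip\noindent\emph{A part with free boundary.} Let $X_1\subset O_1$ be a non-empty compact nowhere dense set of measure $\alpha$. The above construction of $X_0$, with $\alpha$ and $O_1$ in place of $c$ and $O_0$, gives such a set. For non-empty finite $F\subset L$, choose a countable dense subset of $X_F=\{h\mid hF^\star\subset X_1\}$. List the triples $(F,P,h)$, with $P\subset F$ and $h$ in this subset, in a sequence $(F_j,P_j,h_j)$ in which each triple occurs infinitely often.

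Recursively, choose blocks $Z_j$ in the ball of radius $1/j$ about $h_j$ such that the sets $Z_j\ell^\star$, with $j\in\mathbb N$ and $\ell\in F_j$, are pairwise disjoint subsets of $O_1\setminus X_1$. To see that this is possible, note that the sets chosen before step $j$ form a compact set which misses $X_1\supset h_jF_j^\star$. As $X_1$ is nowhere dense, there is $h'$ arbitrarily close to $h_j$ such that $h'F_j^\star$ lies in $O_1$ and misses both this compact set and $X_1$. The points $h'\ell^\star$ are distinct because the star map is injective. So any sufficiently small block around $h'$ will do. Put
\begin{displaymath}
W_1=X_1\cup\bigcup_jZ_jP_j^\star,\qquad W=W_0\cup W_1 .
\end{displaymath}
Every point of $Z_jP_j^\star$ is within distance $1/j$ of $X_1$. Hence $W_1$ is compact, and $\partial W_1\setminus X_1$ is null. By construction, $Z_j$ is contained in the acceptance domain $C(P_j,F_j)$ of $W$. Consequently,
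\begin{equation}\label{eq:allpat}
X_F\subset\cl(\inte C(P,F))\quad\text{for all }P\subset F.
\end{equation}
For $F=\{e\}$ this gives $X_1\subset\cl(\inte W)\cap\partial W$. Thus $W$ is topologically regular, $\theta_H(\partial W_1)=\alpha$, and $\theta_H(\partial W)=c+\alpha=\beta$.

\smallskip\noindent\emph{The entropy.} Let $t\in H$. By \eqref{eq:allpat} and Lemma~\ref{lem:transl}, the set $tX_1$ is free for $tW$. So $\eta(tW)\ge\alpha\log2$ by Lemma~\ref{lem:free}. On the other hand, \eqref{eq:selfsim} and Lemma~\ref{lem:union} yield
\begin{displaymath}
\eta(tW)\le\bigl(\alpha+2^{-k}\theta_H(O_0)\bigr)\log2
\end{displaymath}
for every $k$. Hence $\eta(tW)=\alpha\log2$, and the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
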